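\documentclass[12pt,a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Ab}{\mathbb{A}}
\newcommand{\Gb}{\mathbb{G}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\PCob}{{\underline\Omega}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\bl}{\mathrm{Bl}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

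\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{cons}[thm]{Construction}
\newtheorem{war}[thm]{Warning}

\title{Precobordism of derived algebraic spaces\\ and the Conner--Floyd theorem with supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
On every quasi-compact and quasi-separated derived algebraic space, the universal precobordism theory of Annala--Yokura has Chern classes of perfect complexes and satisfies the projective bundle formula, the Conner--Floyd theorem and the Grothendieck--Riemann--Roch theorem. The last three hold with supports in a closed subset. No Noetherian, separatedness or ampleness hypothesis is needed, and no relations are added to the theory. The main geometric input is that finitely many derived blow ups in quasi-smooth centres turn a closed subset with quasi-compact complement into a divisor, and produce enough vector bundles to resolve all perfect complexes.
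\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{universal precobordism ring} $\PCob^*(X)$ of \cite{AY} is generated by projective quasi-smooth morphisms $V\to X$, subject to a derived form of the double point relations of \cite{LP}. For $X$ quasi-projective over a Noetherian ring of finite Krull dimension, Annala \cite{An} constructed Chern classes in this ring. He deduced the projective bundle formula, a Riemann--Roch theorem, and the Conner--Floyd isomorphism $\Zb_m\otimes_\Lb\PCob^*(X)\cong K^0(X)$.

Both sides of this isomorphism make sense for any quasi-compact and quasi-separated $X$, with $K^0$ the Grothendieck group of perfect complexes. The known proofs, however, build the inverse map from Chern classes of vector bundles, and vector bundles need not generate $K^0(X)$. This fails already for the affine plane with a doubled origin \cite[8.6]{TT}. We show that the theorems of \cite{An} hold nonetheless.

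\subsection*{Summary of results}

For a closed subset $T\subset X$, let $\PCob^*_T(X)$ be the group defined by those cycles and double point relations that lie over $T$. Let $K^0_T(X)$ be the Grothendieck group of perfect complexes that vanish outside $T$. Write $\Zb_m$ and $\Qb_a$ for $\Zb$ and $\Qb$, viewed as algebras over the Lazard ring $\Lb$ through the formal group laws $x+y-xy$ and $x+y$.

\begin{thmA}
Let $X$ be a quasi-compact and quasi-separated derived algebraic space, and let $T\subset X$ be closed.
\begin{enumerate}
\item Euler classes of line bundles in $\PCob^*(X)$ are nilpotent and obey a formal group law (Proposition \ref{Nilp} and Theorem \ref{FGL}).
\item The projective bundle formula holds for $\PCob^*_T(X)$ and for its bivariant version, and perfect complexes have Chern classes in $\PCob^*(X)$ (Theorems \ref{PBF} and \ref{Chern}).
\item Sending $[V\xrightarrow{f}X]$ to $[f_*\Oc_V]$ gives an isomorphism (Theorem \ref{CF})
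$$\Zb_m\otimes_\Lb\PCob^*_T(X)\cong K^0_T(X).$$
\item The Chern character is an isomorphism $\Qb\otimes K^0_T(X)\cong\Qb_a\otimes_\Lb\PCob^*_T(X)$ and satisfies the Riemann--Roch formula for projective quasi-smooth morphisms (Theorem \ref{GRR}).
\end{enumerate}
\end{thmA}

One cannot drop quasi-compactness or allow arbitrary algebraic stacks. On $\coprod_n\Pb^n$ and on $B\Gb_m$ the Euler class of $\Oc(1)$ is not nilpotent, even in $K$-theory.

Theorem A rests on the following result of Section \ref{BlowSect}, which does not involve cobordism.

\begin{thmB}
Let $X$ be as above, and let $T\subset X$ be closed with quasi-compact complement. There is a finite sequence $X'\to X$ of derived blow ups in quasi-smooth centres such that the preimage of $T$ underlies a virtual Cartier divisor, and every connective perfect complex on $X'$ receives a surjection from a vector bundle. If $X$ is a derived scheme, then $X'$ can be chosen to have an ample family of line bundles.
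\end{thmB}

Quasi-smoothness of the centres is the essential point, because it allows us to keep pullback injective on $\PCob^*$ and on $K^0$. An ordinary blow up makes $T$ a divisor at once, but may lose information.

Section \ref{FGLSect} treats the formal group law, including a version with supports. Section \ref{ChernSect} contains the projective bundle formula and the construction of characteristic classes. In Section \ref{AppSect} we prove the Conner--Floyd and Riemann--Roch theorems. The inverse of the Conner--Floyd map sends a two-term complex to a class on its derived degeneracy locus, and so it respects supports.

\subsection*{Related work}

The most general earlier result is in \cite{AnBase}. It extends \cite{An} to separated Noetherian derived schemes of finite Krull dimension with an ample family of line bundles. It concerns a modified theory $\PCob'$, introduced because nilpotence of Euler classes in $\PCob$ was not available without an ample line bundle. Its Conner--Floyd theorem has no supports, and its introduction names the lack of vector bundles as the obstacle to going further.

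For quasi-projective schemes in characteristic $0$, Dai \cite{Dai} recovers $G_0$ from algebraic bordism. If $X$ is regular, then $K^0_T(X)=G_0(T)$, so Theorem A gives a statement of this kind in all characteristics, with cycles allowed to map to thickenings of $T$. Annala, Hoyois and Iwasa \cite{AHI} prove a Conner--Floyd isomorphism for the motivic spectrum $\mathrm{MGL}$ over quasi-compact and quasi-separated derived schemes. That theory is not defined by cycles, and we neither use nor prove a comparison with it.

Derived blow ups are due to Khan and Rydh \cite{KR}, following a local construction of Kerz, Strunk and Tamme. Given an ample line bundle, a closed subset as in Theorem B is already the image of a quasi-smooth embedding; see \cite[\S2]{KST}. Finding quasi-smooth centres with no such hypothesis is the new step here. Descending along a derived blow up by means of a class that pushes forward to $1$ is the method of \cite[\S4]{An}. We also use deformation to the normal bundle as in \cite{BFM}, and twisting by Todd classes as in \cite{LM,An}.

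\subsection*{Conventions}

A \emph{space} is a quasi-compact and quasi-separated derived algebraic space, modelled on simplicial commutative rings. Fibre products, intersections, vanishing loci and direct images are derived. We write $V(s)$ for the vanishing locus of a section $s$, and $X_s$ for its complement. A \emph{divisor} is a virtual Cartier divisor, that is, $V(s)$ for a section $s$ of a line bundle. A morphism is \emph{projective} if it is proper and has a relatively ample line bundle. The bundle $\Pb(E)$ classifies line subbundles of $E$. A map of complexes is \emph{surjective} if it is so on the sheaves $\pi_0$. A space over $X$ \emph{lies over} $T$ if its image is contained in $T$.

From now on open subsets are quasi-compact, and closed subsets have quasi-compact complement. Nothing is lost in Theorem A. Images of cycles and supports of perfect complexes are closed subsets of this kind, so the general case follows by taking filtered colimits.

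\section{Background}

Here we collect standard facts and set up precobordism with supports.

\subsection{Derived algebraic spaces}

Let $t$ be a section of a line bundle $L$ on a space $X$. For a quasi-coherent complex $\Fc$,
\begin{equation}\label{Loc}
\colim_k\Gamma(X,\Fc\otimes L^{k})\simeq\Gamma(X_t,\Fc).
\end{equation}
Thus a section over $X_t$ extends to $X$ after multiplication by a power of $t$, and a function vanishing at every point is nilpotent.

Let $U\subset X$ be open. A \emph{neighbourhood} of $X\setminus U$ is an \'etale morphism of spaces $W\to X$ which is an isomorphism over the reduced complement of $U$. Then $X$ is the pushout of $U\leftarrow U\times_XW\to W$ in \'etale sheaves, so sections and closed embeddings can be glued from $U$ and $W$. In particular $\Gamma(X,\Fc)\simeq\Gamma(W,\Fc)$ if $\Fc|_U=0$. Any space lying over $X\setminus U$ lifts to $W$.

Every space has a \emph{scallop decomposition}: a chain of opens $\emptyset=U_0\subset\dots\subset U_n=X$ with affine neighbourhoods $W_j\to U_j$ of $U_j\setminus U_{j-1}$ (\cite[\S5.7]{RG}, \cite[\S3.4.2]{SAG}). A given vector bundle can be assumed trivial on each $W_j$. For this, cover $W_j$ by smaller affine opens and adjoin their images one at a time.

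Direct image along a proper quasi-smooth morphism preserves perfect complexes and commutes with base change \cite{To}. For the next lemma, compare \cite[\S2.1.2]{AnBase}.

\begin{lem}\label{Embed}
Let $f:V\to X$ be projective and quasi-smooth, with relatively ample line bundle $A$. For $m\gg0$ the perfect complex $f_*A^m$ is connective. Moreover, after any base change, every surjection $E\to f_*A^m$ from a vector bundle defines a quasi-smooth closed embedding $V\to\Pb(E^\vee)$ with $\Oc(1)|_V\simeq A^m$.
\end{lem}
\begin{proof}
It suffices to find $m_0$ such that, for $m\geq m_0$ and all field-valued points $x$, the complex $\Gamma(V_x,A^m)$ is connective and its $\pi_0$ embeds $V_x$ in projective space. So we may take $X$ affine and classical. As $f$ is of finite presentation, we may also take $X$ Noetherian. Now apply Serre vanishing to the finitely many sheaves $\pi_i\Oc_V$. The embedding is quasi-smooth because $\Pb(E^\vee)$ is smooth over $X$.
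\end{proof}

\subsection{Derived blow ups}

The following facts are from \cite[\S4.1]{KR}; see also \cite[\S2.2]{AnSp} and the proof of \cite[Lemma 4.5]{An}. The constructions commute with base change, so they extend from derived schemes to spaces by descent.

Let $Z\to X$ be a quasi-smooth closed embedding with normal bundle $N$. The blow up $\bl_ZX\to X$ is projective and quasi-smooth, and an equivalence outside $Z$. The preimage of $Z$ underlies the exceptional divisor $\Ec\simeq\Pb(N)$, and $\Oc(\Ec)|_\Ec\simeq\Oc(-1)$. If $Z=V(s)$ for a section $s$ of $E$, then $\bl_ZX$ is the vanishing locus of the image of $s$ in $E/\Oc(-1)$ on $\Pb(E)$ \cite[Proposition 2.7]{An}. For a subbundle $E'\subset E$, the subspace $\Pb(E')\subset\Pb(E)$ is the vanishing locus of $\Oc(-1)\to E/E'$ \cite[Proposition 2.5]{An}.

The \emph{deformation space} $\Mc=\bl_{\infty\times Z}(\Pb^1\times X)$ has fibres
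\begin{equation}\label{Def}
\Mc_0=X,\qquad \Mc_\infty=\Pb(N\oplus\Oc)+\bl_ZX,
\end{equation}
and the two divisors on the right intersect in $\Ec$. The strict transform $\Pb^1\times Z\to\Mc$ is a quasi-smooth closed embedding. It misses $\bl_ZX$, and meets $\Pb(N\oplus\Oc)$ in a section over $Z$.

\begin{defn}
An \emph{admissible blow up} is a finite composite of derived blow ups in quasi-smooth centres whose normal bundles have a line subbundle.
\end{defn}

\subsection{Precobordism theories}

\begin{cons}
Let $X\to Y$ be a morphism of spaces, and let $T\subset X$ be closed. The group $\PCob^*_T(X\to Y)$ is generated by classes $[V]=[V\to X]$, where $V$ is projective over $X$, is quasi-smooth over $Y$, and lies over $T$. It is graded by virtual codimension over $Y$. Disjoint union is addition, and we impose the \emph{double point relation}
$$[W_0]=[A]+[B]-[\Pb_{A\cap B}(\Oc(A)\oplus\Oc)]$$
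whenever $W$ is projective over $\Pb^1\times X$, is quasi-smooth over $\Pb^1\times Y$, lies over $T$, and has fibre $W_\infty=A+B$ for divisors $A,B$ on $W$. We omit $T$ if $T=X$, and omit $Y$ if $X\to Y$ is the identity.
\end{cons}

Fibre products give pullbacks $g^*:\PCob^*_T(X)\to\PCob^*_{g^{-1}T}(X')$ and products $\PCob^*_T(X)\times\PCob^*_{T'}(X)\to\PCob^*_{T\cap T'}(X)$. Composition with a projective quasi-smooth $f:X'\to X$ gives $f_!:\PCob^*_{T'}(X')\to\PCob^*_T(X)$ when $f(T')\subset T$. Similarly, the bivariant groups are $\PCob^*(X)$-modules, with pushforwards along projective morphisms and pullbacks along quasi-smooth ones. The base change and projection formulas hold on cycles. We often suppress pullbacks and enlargements of supports. The double point relation of $W$ holds in $\PCob^*(W)$ itself, as one sees from the graph $W\to\Pb^1\times W$.

Taking $B=\emptyset$ shows that a class in $\PCob^*_{\Pb^1\times T}(\Pb^1\times X)$ has equal restrictions to $0$ and $\infty$. So the \emph{Euler class} $e(E)=[V(s)]\in\PCob^*(X)$ does not depend on the section $s$ of $E$. Given an extension $E'\to E\to E''$, push it out on $\Pb^1\times X$ along the map $E'\to E'(1)$ vanishing at $\infty$. This deforms $E$ to $E'\oplus E''$, which proves:
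\begin{enumerate}
\item[(H)] A class attached to vector bundles, or to morphisms of vector bundles, that commutes with pullbacks takes the same value on an extension as on the corresponding direct sum.
\end{enumerate}
For example, $e(E)=e(E')e(E'')$.

For $X$ quasi-projective over $\Zb$, the ring $\PCob^*(X)$ is the one in \cite{An}. Put $\Lambda=\PCob^*(\Spec\Zb)$. We use the following result only for products of projective spaces.

\begin{thm}[{\cite[Theorems 3.4 and 5.4]{An}}]\label{Input}
There is a formal group law $F(x,y)=x+y+xyG(x,y)$ over $\Lambda$ such that $e(L\otimes M)=F(e(L),e(M))$ for line bundles on any quasi-projective $\Zb$-scheme $X$. For such $X$, the rule $[V\xrightarrow fX]\mapsto[f_*\Oc_V]$ induces an isomorphism $\Zb_m\otimes_\Lb\PCob^*(X)\to K^0(X)$.
\end{thm}

\begin{defn}
A \emph{cover} is a projective quasi-smooth morphism $\pi:X'\to X$ such that $\pi_!\eta=1$ for some $\eta\in\PCob^*(X')$.
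\end{defn}

Covers are stable under composition and base change. If a composite $X''\to X'\to X$ of projective quasi-smooth morphisms is a cover, then so is $X'\to X$. For a cover, $\pi_!(\eta\,\pi^*\alpha)=\alpha$. Hence $\pi^*$ is injective on all the groups above, also after extension of scalars.

\begin{lem}[{cf.\ \cite[Lemma 4.5]{An}}]\label{BlowCover}
Let $Z\to X$ be a quasi-smooth closed embedding with normal bundle $N$. If $\Pb(N)\to Z$ is a cover, then so is $\bl_ZX\to X$. In particular, admissible blow ups are covers.
\end{lem}
\begin{proof}
The image of $\PCob^*(\bl_ZX)$ in $\PCob^*(X)$ contains every class pushed forward from $\Ec$, and so every class pushed forward from $Z$. By the double point relation for \eqref{Def}, it contains $1$. A line subbundle of $N$ gives a section of $\Pb(N)\to Z$, whose class pushes forward to $1$.
\end{proof}

\section{Principalization by derived blow ups}\label{BlowSect}

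This section proves Theorem B, in the following two parts.

\begin{thm}\label{Princ}
Let $T$ be a closed subset of a space $X$. There is an admissible blow up $X'\to X$, with centres lying over $T$, such that the preimage of $T$ underlies a divisor.
\end{thm}

\begin{thm}\label{Res}
Every space $X$ has an admissible blow up $X'$ with \emph{enough vector bundles}: each connective perfect complex on $X'$ receives a surjection from a vector bundle. If $X$ is a derived scheme, then $X'$ can be chosen to have an ample family of line bundles.
\end{thm}

\subsection{Quasi-smooth structures on closed subsets}

Equations for $T$ on one chart need not extend to the others. To impose the equations from several charts at once, however, we only need each set of equations to be defined on the vanishing locus of the others. That locus lies over $T$, and there the hypothesis below lets us clear denominators.

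\begin{prop}\label{Glue}
Let $T\subset X$ be closed, and let $U_0\subset\dots\subset U_n=X$ be opens with $T\cap U_0=\emptyset$. Suppose that for $1\leq j\leq n$:
\begin{enumerate}
\item $U_j\setminus U_{j-1}$ has a neighbourhood $W_j\to U_j$ on which the preimage of $T$ is the zero set of finitely many functions;
\item $T\setminus U_j$ is the zero set of a section $t_j$ of a line bundle on $X$.
\end{enumerate}
Then $T$ is the image of a quasi-smooth closed embedding $Z\to X$.
\end{prop}
\begin{proof}
All products are over $X$. Put $t_0=0$.

\emph{Test objects and towers.} The \emph{test objects} form the smallest class of \'etale sheaves of $\infty$-groupoids over $X$ that contains the spaces lying over $T$ and is closed under pushouts. Pushouts of sheaves commute with base change, so a sheaf that is relatively representable by spaces over a test object is a test object. Formula \eqref{Loc} holds on test objects, because filtered colimits commute with finite limits. For a test object $Y$ we have $Y|_{U_j}=Y_{t_j}$.

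A \emph{tower} over $Y$ is a finite composite $Q_r\to\dots\to Q_0=Y$, where $Q_{i+1}$ is the vanishing locus on $Q_i$ of a section of a line bundle pulled back from $X$, and this section vanishes at every point. Towers are stable under base change. Every tower over $Y|_{U_j}$ extends to a tower over $Y$. Indeed, extend the sections one after another using \eqref{Loc}, each time multiplying by one extra factor $t_j$ so that the extension vanishes at every point.

\emph{The inductive statement.} We construct, for each $j$, a class $\Zc_j$ of quasi-smooth closed embeddings $Z\to U_j$ with image $T\cap U_j$, having two properties.
\begin{enumerate}
\item[(a)] For every test object $Y$ over $U_j$, there is $Z\in\Zc_j$ such that $Z\times Y\to Y$ is a tower.
\item[(b)] Let $X'$ be a space over $X$, and let $f$ be a function on $X'$ vanishing at all points over $T$. There is an $m$ such that $f^m$ is nullhomotopic on $Z\times X'$ for \emph{all} $Z\in\Zc_j$.
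\end{enumerate}
By (a) the class $\Zc_n$ is nonempty, which proves the proposition. We start with $\Zc_0=\{\emptyset\}$.

Suppose that $\Zc_{j-1}$ is given, and write $U=U_{j-1}$ and $W=W_j$. Choose functions $h=(h_1,\dots,h_r)$ on $W$ whose zero set is the preimage of $T$. By (b), after replacing them by powers, they are nullhomotopic on $Z\times W$ for all $Z\in\Zc_{j-1}$. Put $H=V(h)$. Let $\Zc_j$ consist of all quasi-smooth closed embeddings $Z^+\to U_j$ with image $T\cap U_j$ such that $Z^+|_U$ maps to a member of $\Zc_{j-1}$ and $Z^+\times W$ maps to $H$, both over $X$.

\emph{Proof of} (b). Choose $m$ such that $f^m$ is nullhomotopic on $H\times X'$ and on $Z\times X'$ for all $Z\in\Zc_{j-1}$. For $Z^+\in\Zc_j$, it is then nullhomotopic on the pullbacks of $Z^+\times X'$ to $U$ and to $W$. By the Mayer--Vietoris sequence, its class on $Z^+\times X'$ is the boundary of an element of $\pi_1\Gamma(Z^+\times X'\times U\times W,\Oc)$. This module is killed by $f^m$. Hence $f^{2m}$ is nullhomotopic on $Z^+\times X'$.

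\emph{Proof of} (a). Given $Y$, form the test object
$$Y'=Y\amalg_{Y\times H}H.$$
By induction there is $Z\in\Zc_{j-1}$ such that $Z\times Y'\to Y'|_U$ is a tower. Extend it to a tower $Q\to Y'$, with restrictions $Q_Y\to Y$ and $Q_H\to H$. The two maps $Y\times H\to Y'$ are homotopic over $X$, which gives an equivalence
\begin{equation}\label{Swap}
Q_Y\times H\simeq Y\times Q_H
\end{equation}
over $Y\times H$. Since $Q|_U$ is pulled back from $Z\to X$, this equivalence restricts over $U$ to the identity of $Z\times Y\times H$.

Let $Z_0\to Z$ be the vanishing locus of the zero section of $\Oc^{\oplus r}$. A nullhomotopy $\nu$ of $h$ on $Z\times W$ gives equivalences
$$Z_0\times W\simeq Z\times H\simeq Q_H|_U.$$
So the quasi-smooth closed embeddings $Z_0\to U$ and $Q_H\to W$ glue to some $Z^+\to U_j$. It belongs to $\Zc_j$.

As $Q_Y|_U=Z\times Y$, the same homotopy $\nu$ glues the functions $0$ on $Q_Y|_U$ and $h$ on $Q_Y\times W$ to an $r$-tuple $\tilde h$ of functions on $Q_Y$. They vanish at every point. The locus $V(\tilde h)$ is obtained by gluing $Z_0\times Y$ and $Q_Y\times H$ by means of $\nu$. By \eqref{Swap} it is equivalent to $Z^+\times Y$ over $Y$. Thus $Z^+\times Y\to Y$ is a tower.
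\end{proof}

\begin{proof}[Proof of Theorem \ref{Princ}]
Choose a scallop decomposition $(U_j,W_j)$ of $X$, and put $T_i=T\setminus U_i$. Then $T_0=T$ and $T_n=\emptyset$. Each $T_i$ is cut out by finitely many functions on each affine $W_j$, and this remains true after base change.

We use descending induction on $i$. Suppose that on an admissible blow up with centres over $T$, the preimages of $T_{i+1},\dots,T_n$ underlie divisors. Apply Proposition \ref{Glue} to the preimages of $T_i$ and of $U_i\subset\dots\subset U_n$. It gives a quasi-smooth closed embedding $Z$ whose image is the preimage of $T_i$. Replace $Z$ by the vanishing locus of the zero function on $Z$. This keeps the image and adds a summand $\Oc$ to the normal bundle. Blowing up $Z$ completes the step.
\end{proof}

\subsection{Resolutions by vector bundles}

\begin{proof}[Proof of Theorem \ref{Res}]
Choose a scallop decomposition of $X$. By Theorem \ref{Princ} there is an admissible blow up $X'$ on which the preimage $U'_j$ of each $U_j$ equals $X'_{t_j}$, for a section $t_j$ of a line bundle $L_j$. We take $t_0=0$. By Lemma \ref{Embed}, $W'_j=W_j\times_XX'$ is closed in a projective space over $W_j$, and $\Oc(1)$ is the restriction of a line bundle $A$ on $X'$. Applying \eqref{Loc} to the homogeneous coordinates, we see that $\pi_0$ of any quasi-coherent complex on $W'_j$ is generated by maps from powers of $A$ to that complex.

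Let $P$ be a connective perfect complex on $X'$. We construct maps $E_j\to P$ from vector bundles that are surjective over $U'_j$, beginning with $E_0=0$. Let $K=\cofib(E_{j-1}\to P)$. The sheaf $\pi_0K$ is of finite type and vanishes on $U'_{j-1}$, so it is killed by some power $t_{j-1}^k$. Let $K'$ be the fibre of
$$t_{j-1}^k:K\to K\otimes L_{j-1}^k.$$
Then $K'\to K$ is surjective, and $K'$ vanishes on $U'_{j-1}$.

On $W'_j$, choose a finite sum $E$ of powers of $A$ and a map $E\to K'$ whose composite to $K$ is surjective. As $K'$ vanishes on $U'_{j-1}$, this map descends to $U'_j$. After twisting $E$ by a power of $L_j$, it extends to $X'$. The resulting map $E\to K$ is surjective over $U'_j$. Now $E_j=P\times_KE$ is an extension of $E$ by $E_{j-1}$, and $E_j\to P$ is surjective over $U'_j$. For $j=n$ this proves the first claim.

If $X$ is a derived scheme, take instead a finite affine open cover $(W_j)$, and arrange that $W'_j=X'_{t_j}$. Extend the homogeneous coordinates on $W'_j$ to $X'$ by \eqref{Loc}, and multiply once more by $t_j$. The nonvanishing loci of these sections are affine and cover $X'$. So $X'$ has an ample family, and by \eqref{Loc} it has enough vector bundles.
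\end{proof}

\section{The formal group law}\label{FGLSect}

We now extend the formal group law to all spaces, and then refine it so that it keeps track of supports.

\subsection{Euler classes of line bundles}

The first lemma is a variant of the deformation argument in \cite[\S6.2]{AY}.

\begin{lem}\label{Rough}
For line bundles $L,M$ on a space $X$, we have $e(L\otimes M)\equiv e(M)$ modulo the ideal generated by $e(L)$.
\end{lem}
\begin{proof}
Let $Z$ be the vanishing locus of the zero section of $L$, and let $p:\Pb(L\oplus\Oc)\to X$ be the projection. The deformation space of $Z$ has $\Mc_\infty=P+X$, where $P=\Pb(L\oplus\Oc)\times_XZ$ and $P\cap X=Z$. The line bundle $M\otimes\Oc(P)$ restricts to $M$ on $\Mc_0$, to $M(-1)$ on $P$, and to $L\otimes M$ on the other component. Multiply the double point relation by its Euler class and push forward to $X$. This gives
\[
e(M)=e(L\otimes M)+e(L)\bigl(p_!e(M(-1))-e(L\otimes M)\,p_!1\bigr).\qedhere
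\]
\end{proof}

\begin{prop}\label{Nilp}
Let $E$ be a vector bundle of positive rank on a space $X$. Then $\Pb(E)\to X$ is a cover. If $E$ is a line bundle, then $e(E)$ is nilpotent.
\end{prop}
\begin{proof}
Choose a scallop decomposition with $E$ trivial on each $W_j$. Both claims can be checked on a cover. By Theorem \ref{Princ} and Lemma \ref{BlowCover} we may therefore assume that $U_j=X_{t_j}$, for sections $t_j$ of line bundles $L_j$. The $W_j$ need no longer be affine.

We prove the claims for all spaces $Y$ lying over $X\setminus U_j$, by descending induction on $j$. For $j=n$ the space $Y$ is empty. Let $Y$ lie over $X\setminus U_{j-1}$. Then $Y_{t_j}$ lifts to $W_j$, so $E$ is trivial on it. By \eqref{Loc}, some $E\otimes L_j^k$ has a section $s$ on $Y$ which vanishes nowhere on $Y_{t_j}$. The induction hypothesis applies to $Z=V(s)$ and to $Z'=V(t_j^k)\subset Y$.

The projectivized normal bundle of $Z$ is $\Pb(E|_Z)$, so $\bl_ZY\to Y$ is a cover by Lemma \ref{BlowCover}. It factors through a quasi-smooth embedding into $\Pb(E|_Y)$. This proves the first claim. If $E$ is a line bundle, Lemma \ref{Rough} puts $e(E)$ in the ideal generated by $[Z]$ and $[Z']$. A power of $e(E)$ kills both generators, so $e(E)$ is nilpotent.
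\end{proof}

In particular flag bundles are covers. So on some cover a given vector bundle \emph{splits}, meaning that it has a filtration with line bundles as graded pieces.

\begin{lem}\label{GlobGen}
Suppose that to each line bundle $L$ on each space $Y$ over $X$ is attached a class $w(L)\in\PCob^*(Y)$, compatibly with pullbacks. If $w$ vanishes on globally generated line bundles, then $w=0$. The same holds modulo any ideal of $\Lambda$.
\end{lem}
\begin{proof}
Choose $n$ with $e(L)^n=0$. Let $p:\Pb(L^\vee\oplus\Oc^{\oplus n})\to Y$ be the projection, and put $h=e(\Oc(1))$. The divisor $H=\Pb(\Oc^{\oplus n})$ has class $e(L^\vee(1))$. By Lemma \ref{Rough} we have $h\equiv e(L)$ modulo $[H]$, so $h^n$ is a multiple of $[H]$. Since $\Oc(1)|_H$ is globally generated, it follows that $h^nw(\Oc(1))=0$. But $h^n$ is the class of the section $\Pb(L^\vee)$, on which $\Oc(1)\simeq L$. Hence $w(L)=p_!\bigl(h^nw(\Oc(1))\bigr)=0$.
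\end{proof}

\begin{thm}\label{FGL}
For line bundles $L,M$ on any space, $e(L\otimes M)=F(e(L),e(M))$.
\end{thm}
\begin{proof}
Globally generated $L,M$ are pulled back from a product of projective spaces over $\Zb$, where Theorem \ref{Input} applies. Now apply Lemma \ref{GlobGen} to the difference of the two sides, one variable at a time.
\end{proof}

\subsection{The formal group law with supports}

Formulas of the following kind are imposed as additional relations in \cite{AnBase,AnSp}. For a sum of two divisors on a space, we deduce the formula from the double point relations. The proof is modelled on torus localization \cite{GP}.

\begin{prop}\label{LocFGL}
Let $a,b$ be sections of line bundles $L,M$ on $X$. Put $A=V(a)$, $B=V(b)$ and $D=V(ab)$. Then
$$[D]=[A]+[B]+G(e(L),e(M))\,[A\cap B]$$
in $\PCob^*(D\to X)$, and hence in $\PCob^*_D(X)$.
\end{prop}
\begin{proof}
Let $H$ be the hyperplane bundle on $\Pb^n_X$, and let $P=\Pb((L^\vee\otimes H)\oplus\Oc)$ over $\Pb^n_X$. The tautological inclusion on $P$ has as components a section $z_1$ of $(L^\vee\otimes H)(1)$ and a section $z_2$ of $\Oc(1)$. Their vanishing loci $S_1,S_2$ are disjoint sections of $P\to\Pb^n_X$. Put
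$$C=V(az_1,\,bz_2)\subset P,$$
and let $C_o$ be its fibre over a $\Zb$-point of $\Pb^n$. This fibre does not depend on $n$. For $n=1$, with $\lambda$ the section of $H$ vanishing at $\infty$, put also
$$W=V(az_1+\lambda z_2,\,bz_2)\subset P.$$
Then $W_0\simeq D$ and $W_\infty\simeq C_o$.

All these objects are pulled back from the universal case $X=[\Ab^2/\Gb_m^2]$. There $C$, $C_o$ and $W$ are classical complete intersections on which $ab$ vanishes, so they have canonical and compatible maps to $D$. For the same reason, $C\to D$ factors through $A$ on $C_{z_1}$ and through $B$ on $C_{z_2}$, and the two maps $A\cap B\to D$ agree. We use the pullbacks of these maps. The family $W$ shows that $[D]=[C_o]$. So $[D]$ is the image of $h^n\in\PCob^*(C)$, where $h=e(H)$.

Suppose that $e(L)^n=e(M)^n=0$. Since $H\simeq L\otimes\Oc(S_1)\otimes\Oc(-S_2)$, the formal group law gives
$$h^n=\alpha_1[S_1]+\alpha_2[S_2],$$
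where the $\alpha_i$ are universal power series in $e(L),[S_1],[S_2]$. Their restrictions to $S_i$ are universal power series in $e(L)$ and $h$. Now $C\cap S_2$ is the vanishing locus of the zero section of $L\otimes M\otimes H^\vee$ on $\Pb^n_A$, and $C\cap S_1$ is that of the zero section of $H$ on $\Pb^n_B$. Pushing forward along $\Pb^n$, we get
\begin{equation}\label{PhiPsi}
[D]=\Phi(e(L),e(M))\,[A]+\Psi(e(L),e(M))\,[B],
\end{equation}
with $\Phi,\Psi\in\Lambda[[x,y]]$ depending only on $n$.

Apply this to $\Oc(1,0)$ and $\Oc(0,1)$ on $\Pb^{n-1}_\Zb\times\Pb^{n-1}_\Zb$, whose precobordism ring is $\Lambda[x,y]/(x^n,y^n)$ by \cite[Theorem 5.10]{An}. We find $x\Phi+y\Psi\equiv F$ modulo $(x^n,y^n)$. As $x,y$ is a regular sequence, there is a power series $\Xi$ with
$$\Phi\equiv1+yG+y\Xi \pmod{x^{n-1}},\qquad \Psi\equiv1-x\Xi\pmod{y^{n-1}}.$$
For the given $X$, choose $n$ with $e(L)^{n-1}=e(M)^{n-1}=0$. Since $e(M)[A]=[A\cap B]=e(L)[B]$, equation \eqref{PhiPsi} becomes the asserted formula.
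\end{proof}

\section{Chern classes}\label{ChernSect}

As in \cite{AnBase}, we obtain Chern classes of vector bundles from the projective bundle formula by Grothendieck's method. Theorem B then extends them to perfect complexes.

\subsection{Projective bundle formula}

\begin{thm}\label{PBF}
Let $X\to Y$ be a morphism of spaces, let $T\subset X$ be closed, and let $E$ be a vector bundle of rank $r\geq1$ on $X$. Let $p:P=\Pb(E)\to X$ be the projection, and put $h=e(\Oc(1))$. Then
$$\bigoplus_{i=0}^{r-1}\PCob^*_T(X\to Y)\to\PCob^*_{p^{-1}T}(P\to Y),\qquad(\alpha_i)\mapsto\sum_ih^ip^*\alpha_i,$$
is bijective. In particular, $\PCob^*(P)$ is free over $\PCob^*(X)$ on $1,h,\dots,h^{r-1}$.
\end{thm}
\begin{proof}
For surjectivity we use the standard decomposition of the diagonal. Put $Q=E/\Oc(-1)$. The diagonal $\Delta\subset P\times_XP$ is the vanishing locus of a section of $\pr_1^*Q\otimes\pr_2^*\Oc(1)$. Split $Q$ on a cover of the first factor, expand the Euler class by Theorem \ref{FGL}, multiply by $\eta$ and push forward. This gives a finite sum $[\Delta]=\sum_j\pr_1^*(b_j)\,\pr_2^*(h^j)$. So every class $\alpha$ satisfies
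$$\alpha=\pr_{2!}([\Delta]\,\pr_1^*\alpha)=\sum_jh^jp^*p_!(b_j\alpha).$$

Suppose that $E$ splits, with graded pieces $L_1,\dots,L_r$ and $L_1\subset E$. By Lemma \ref{Rough}, $h-e(L_i^\vee)$ is a multiple of $e(L_i(1))$. Also $\prod_ie(L_i(1))=e(E(1))=0$, because $E(1)$ has a nowhere vanishing section. Therefore
\begin{equation}\label{Monic}
\prod_{i=1}^r\bigl(h-e(L_i^\vee)\bigr)=0.
\end{equation}
For general $E$, take this relation over a cover of $X$, multiply by $\eta$ and push forward. We get a monic equation of degree $r$ for $h$ over $\PCob^*(X)$, and surjectivity follows.

Injectivity can be checked on a cover, so let $E$ split. Modulo the nilpotent ideal generated by the $e(L_i)$, we have $h^r\equiv0$ and
$$h^{r-1}\equiv e\bigl((E/L_1)(1)\bigr)=[\Pb(L_1)].$$
Modulo this ideal, the matrix $\bigl(p_!h^{i+j}\bigr)_{0\leq i,j<r}$ thus has entries $1$ for $i+j=r-1$ and $0$ for $i+j\geq r$. So the matrix is invertible. If $\sum h^ip^*\alpha_i=0$, then multiplying by $h^j$ and pushing forward shows that it kills the vector $(\alpha_i)$.

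For the last assertion take $Y=T=X$. Since $p$ is smooth, $\PCob^*(P\to X)$ equals $\PCob^*(P)$ up to a shift of degree.
\end{proof}

Define $c_i(E^\vee)\in\PCob^i(X)$ by $c_0=1$ and
\begin{equation}\label{ChernDef}
\sum_{i=0}^r(-1)^ic_i(E^\vee)h^{r-i}=0.
\end{equation}
If the rank is not constant, do this on each open and closed piece where it is. These classes commute with pullbacks. By \eqref{Monic}, the total Chern class of a split bundle is $c(E)=\prod_i(1+e(L_i))$. Passing to covers, we obtain the Whitney sum formula, the identity $c_r(E)=e(E)$, and the nilpotence of $c_i(E)$ for $i>0$. For the same reason, these classes agree with those of \cite{An} where the latter are defined.

\subsection{Characteristic classes of perfect complexes}

A \emph{$T$-isomorphism} is a morphism $\phi:E_1\to E_0$ of vector bundles which is invertible outside $T$. Exact sequences of $T$-isomorphisms are defined termwise. Fix an $\Lb$-algebra $R$. Let $\Hb(X,T)$ denote either the additive group $R\otimes_\Lb\PCob^*_T(X)$ or, with $T=X$ throughout, the group of units of $R\otimes_\Lb\PCob^*(X)$. We write the group law additively.

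\begin{prop}\label{Extend}
Every class in $K^0_T(X)$ becomes, on some cover, an integral combination of cofibres of $T$-isomorphisms.

Suppose that each $T$-isomorphism $\phi$ on each pair $(X,T)$ is assigned an element $\chi(\phi)\in\Hb(X,T)$. Suppose that $\chi$ commutes with pullbacks, is additive in short exact sequences, and vanishes on isomorphisms. Then there are unique homomorphisms $\chi:K^0_T(X)\to\Hb(X,T)$ which commute with pullbacks and satisfy $\chi[\cofib\phi]=\chi(\phi)$.
\end{prop}
\begin{proof}
Call $(X,T)$ \emph{good} if $X$ has enough vector bundles and $T$ is the zero set of a section $t$ of a line bundle $L$. By Theorems \ref{Princ} and \ref{Res}, every pair has a good cover.

For a good pair we use a resolution argument; compare \cite[5.7]{TT}. Let $\Ac_b$ be the category of arrows $P=(P_1\to P_0)$ that are invertible outside $T$, with $P_1,P_0$ perfect of Tor-amplitude in $[0,b]$. Thus $\Ac_0$ consists of the $T$-isomorphisms.

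Every $P\in\Ac_b$ receives a termwise surjection from some $H\in\Ac_0$. To see this, choose surjections $E_i\to P_i$ from vector bundles. By \eqref{Loc}, some $t^k$ kills the map $E_0\to\cofib P$. So the arrow $t^k:E_0\otimes L^{-k}\to E_0$ maps to $P$. Let $H$ be its direct sum with the identity of $E_1$.

Let $b\geq1$, and suppose that $\chi$ has been extended to $\Ac_{b-1}$, additively in fibre sequences. The fibre $K$ of $H\to P$ lies in $\Ac_{b-1}$. Put $\chi(P)=\chi(H)-\chi(K)$. Given a second choice $H'$, the fibre of $H\oplus H'\to P$ is an extension of $H'$ by $K$. Hence $H$ and $H\oplus H'$ give the same value, and by symmetry so does $H'$. For a fibre sequence $P'\to P\to P''$ in $\Ac_b$, choose $H'\to P'$ and $H\to P$. Then $H'\to H'\oplus H\to H$ surjects onto the sequence, and the fibres form a fibre sequence in $\Ac_{b-1}$. So $\chi$ is additive on $\Ac_b$.

For a connective perfect complex $P$ vanishing outside $T$, put $\chi(P)=\chi(0\to P)$. Then $\chi(P[1])=-\chi(P)$, so $\chi$ extends by shifting to a homomorphism on $K^0_T(X)$. The fibre sequence $\mathrm{id}_{E_1}\to\phi\to(0\to\cofib\phi)$ gives $\chi[\cofib\phi]=\chi(\phi)$. The same induction shows that these cofibres generate $K^0_T(X)$. This proves the first claim, uniqueness, and naturality for morphisms of good pairs.

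For a general pair, choose a good cover $\pi:X'\to X$ with $\pi_!\eta=1$, and put
$$\chi(\alpha)=\pi_!\bigl(\eta\,\chi(\pi^*\alpha)\bigr).$$
Let $g:Y\to X$ be a morphism with $(Y,g^{-1}T)$ good. The classes $\chi(\pi^*\alpha)$ and $\chi(g^*\alpha)$ agree on $X'\times_XY$, because they agree on a good cover of it. Base change gives $g^*\chi(\alpha)=\chi(g^*\alpha)$. Naturality, additivity and the value on cofibres can now all be checked on good covers. In the multiplicative case this also shows that $\chi(\alpha)$ is a unit.
\end{proof}

\begin{thm}\label{Chern}
On all spaces there are unique homomorphisms $c=\sum c_i:K^0(X)\to\PCob^*(X)^\times$ which commute with pullbacks and satisfy $c[L]=1+e(L)$ for line bundles. The classes $c_i(\alpha)\in\PCob^i(X)$ are nilpotent for $i>0$. On vector bundles they are given by \eqref{ChernDef}.
\end{thm}
\begin{proof}
Apply Proposition \ref{Extend} to $\chi(\phi)=c(E_0)c(E_1)^{-1}$. Uniqueness and nilpotence follow because every class in $K^0(X)$ becomes a combination of line bundles on a cover.
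\end{proof}

\section{Applications}\label{AppSect}

We can now compare precobordism with $K$-theory. Write $\PCob_{m,T}(X)=\Zb_m\otimes_\Lb\PCob^*_T(X)$.

\subsection{Conner--Floyd theorem}

The rule $[V\xrightarrow fX]\mapsto[f_*\Oc_V]$ respects the double point relations. Indeed, in $K^0(W)$ we have $[\Oc_{W_0}]=[\Oc_A]+[\Oc_B]-[\Oc_{A\cap B}]$, and the structure sheaf of a $\Pb^1$-bundle has direct image $\Oc$. By Theorem \ref{Input} the rule carries $F$ to $x+y-xy$. We obtain maps
$$\kappa:\PCob_{m,T}(X)\to K^0_T(X)$$
compatible with products, pullbacks and pushforwards. It follows that pullback along a cover is injective on $K^0_T$ as well.

\begin{thm}\label{CF}
For every space $X$ and every closed $T\subset X$, the map $\kappa$ is an isomorphism.
\end{thm}

We will construct the inverse. For a line bundle $L$, put $\la L\ra=1-e(L^\vee)\in\PCob_m(X)$. Then $\la L\otimes M\ra=\la L\ra\la M\ra$ and $\kappa\la L\ra=[L]$. More generally, put $\la E\ra=\operatorname{rank}E-c_1(E^\vee)$. This is additive in exact sequences.

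\begin{lem}\label{Serre}
Let $E$ have rank $r$, and let $p:\Pb(E)\to X$ be the projection. In $\PCob_m(X)$ we have $p_!1=1$, and $p_!\la\Oc(-i)\ra=0$ for $0<i<r$.
\end{lem}
\begin{proof}
These classes commute with pullbacks. Passing to a cover and using (H), we may assume that $E$ is a sum of line bundles. By Lemma \ref{GlobGen} we may assume that they are globally generated, and then that $X$ is a product of projective spaces over $\Zb$. There $\kappa$ is injective by Theorem \ref{Input}, and the formulas hold in $K$-theory.
\end{proof}

\begin{cons}\label{Gamma}
Let $\phi:E_1\to E_0$ be a $T$-isomorphism between bundles of the same rank. Let $V_\phi\subset\Pb(E_0^\vee)$ be the vanishing locus of the composite $E_1\to E_0\to\Oc(1)$. The projection $q:V_\phi\to X$ is projective and quasi-smooth, and $V_\phi$ lies over $T$. Put
$$\gamma(\phi)=q_!\la\Oc(1)\ra\in\PCob_{m,T}(X).$$
This class commutes with pullbacks and vanishes on isomorphisms. We call $\phi$ \emph{triangular} if it is an iterated extension of $T$-isomorphisms $s_i:L_i\to M_i$ of line bundles.
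\end{cons}

\begin{lem}\label{Triang}
Every $\phi$ as in Construction \ref{Gamma} becomes triangular on a cover. If $\phi$ is triangular and $D_i=V(s_i)$, then $\gamma(\phi)=\sum_i\la M_i\ra[D_i]$.
\end{lem}
\begin{proof}
On the cover $\Pb(E_1)$ there is a line subbundle $L\subset E_1$. Blow up the vanishing locus of $L\to E_0$. This is a cover by Lemma \ref{BlowCover} and Proposition \ref{Nilp}. On it, $L\to E_0$ factors through a line subbundle $M\subset E_0$. Both $L\to M$ and $E_1/L\to E_0/M$ are invertible outside $T$, and the first claim follows by induction on the rank.

For the formula we may assume, by (H), that $\phi=\bigoplus s_i$. On $p:\Pb(E_0^\vee)\to X$, let $H_i$ be the vanishing locus of $M_i\to\Oc(1)$. Then $V_\phi=\bigcap_i(D_i+H_i)$. Proposition \ref{LocFGL} gives
$$[D_i+H_i]=[H_i]+\bigl(1-e(M_i^\vee(1))\bigr)[D_i]=[H_i]+\la M_i(-1)\ra[D_i],$$
with supports in $D_i\cup H_i$. Multiply these identities. The product has supports in $V_\phi\subset p^{-1}T$.

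For a set $S$ of indices, $\bigcap_{i\notin S}H_i$ is the projective bundle $p_S:\Pb(\bigoplus_{i\in S}M_i^\vee)\to X$. It is empty if $S=\emptyset$. Therefore
$$\gamma(\phi)=\sum_{S\neq\emptyset}\ \Bigl(\prod_{i\in S}\la M_i\ra[D_i]\Bigr)\,p_{S!}\la\Oc(1-|S|)\ra.$$
By Lemma \ref{Serre}, the last factor is $1$ if $|S|=1$ and $0$ otherwise.
\end{proof}

\begin{prop}\label{Section}
There are homomorphisms $\gamma:K^0_T(X)\to\PCob_{m,T}(X)$ which commute with pullbacks and with enlargement of $T$, and satisfy $\kappa\gamma=\mathrm{id}$. For a line bundle $L$ we have $\gamma([L]\alpha)=\la L\ra\gamma(\alpha)$, and $\gamma[L]=\la L\ra$ if $T=X$.
\end{prop}
\begin{proof}
We work on open and closed pieces where all ranks are constant. If the ranks of a $T$-isomorphism $\phi$ differ, then $T=X$, and we put $\gamma(\phi)=\la E_0\ra-\la E_1\ra$. When $T=X$ this formula also holds for equal ranks, by Lemma \ref{Triang} and the identity $\la M_i\ra[D_i]=\la M_i\ra-\la L_i\ra$. So $\gamma$ is additive when $T=X$.

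Otherwise each term of an exact sequence $\phi'\to\phi\to\phi''$ is a map between bundles of equal rank. On a cover, $\phi'$ and $\phi''$ are triangular. Then so is $\phi$, and additivity follows from Lemma \ref{Triang}. Proposition \ref{Extend} now defines $\gamma$ on $K^0_T(X)$.

On a cover, every class in $K^0_T(X)$ is a combination of classes $[M|_Z]$, where $M$ is a line bundle and $Z$ lies over $T$ and is either a divisor or an open and closed subspace. By construction $\gamma[M|_Z]=\la M\ra[Z]$. All the assertions follow from this formula.
\end{proof}

\begin{lem}\label{RREmb}
For a quasi-smooth closed embedding $Z\to X$, we have $\gamma[\Oc_Z]=[Z]$ in $\PCob_{m,Z}(X)$.
\end{lem}
\begin{proof}
Let $\delta(Z/X)$ be the difference of the two sides. It commutes with base change.

Suppose first that $Z$ is the vanishing locus of a section of a vector bundle $E$. Then $\delta(Z/X)$ becomes zero when we forget supports. Indeed, on a cover $[Z]=e(E)=\prod(1-\la L_i^\vee\ra)$ is a combination of classes $\la L\ra$, and $\gamma\kappa$ fixes these.

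In general, let $\rho:\Mc\to X$ be the deformation space, and put $P=\Pb(N\oplus\Oc)$. The class $\delta=\delta(\Pb^1\times Z/\Mc)$ has supports disjoint from $\bl_ZX$. Multiplying the double point relation on $\Mc$ by $\delta$ therefore gives $\delta\cdot[\Mc_0]=\delta\cdot[P]$, with supports in $\Pb^1\times Z$. Applying $\rho_!$, we get
$$\delta(Z/X)=(\rho|_P)_!\,\delta(Z/P)\quad\text{in }\PCob_{m,Z}(X).$$
All of $P$ lies over $Z$, so this pushforward factors through $\PCob_m(P)$. There $\delta(Z/P)$ vanishes, because a section of a projective bundle is the vanishing locus of a section of a vector bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CF}]
We know that $\kappa\gamma=\mathrm{id}$. It remains to show that $\gamma[f_*\Oc_V]=[V]$ for each cycle $f:V\to X$ lying over $T$. Passing to a cover, we may assume that $X$ has enough vector bundles. By Lemma \ref{Embed}, $f$ is then a quasi-smooth closed embedding $V\to\Pb(E)$ followed by the projection $p$. Let $r$ be the rank of $E$.

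Perfect complexes on $\Pb(E)$ have a semi-orthogonal decomposition into the subcategories $\Oc(-i)\otimes p^*\mathrm{Perf}(X)$, for $0\leq i<r$ \cite[Theorem B]{Kh}. It is compatible with restriction to opens of $X$. So $K^0_{p^{-1}T}(\Pb(E))$ is generated by the classes $[\Oc(-i)]\,p^*\alpha$ with $\alpha\in K^0_T(X)$. On these we have $\gamma p_*=p_!\gamma$, by Lemma \ref{Serre} and Proposition \ref{Section}. Lemma \ref{RREmb} now gives
\[
\gamma[f_*\Oc_V]=p_!\gamma[\Oc_V]=p_![V\to\Pb(E)]=[V\to X].\qedhere
\]
\end{proof}

\begin{war}
Supports have to be understood set-theoretically. For a closed embedding $Z\to X$, one might expect $\Zb_m\otimes_\Lb\PCob^*(Z\to X)$ to be the Grothendieck group of complexes on $Z$ that are perfect over $X$. This is false.

Let $X=\Spec\Qb[u]$, with $u$ in homological degree $2$, and let $Z=\Spec\Qb$ be its truncation. The module $\Qb=\cofib(u)$ is perfect, so the Grothendieck group is $\Zb$. For any $V\to Z$, the map of cotangent complexes $\Lb_{X/\Qb}|_V\to\Lb_{V/\Qb}$ factors through zero. Hence $\Lb_{V/X}$ has a summand $\Oc_V[3]$, and $V\to X$ is quasi-smooth only if $V$ is empty. Thus $\PCob^*(Z\to X)=0$. Our methods do not decide whether the stricter statement holds for regular $X$.
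\end{war}

\subsection{Intersection theory and Riemann--Roch}

The rings $\Zb_a\otimes_\Lb\PCob^*(X)$, formed with the additive law, are the candidates for Chow rings proposed in \cite{An}. We determine them rationally, with supports. Let $\Tb_f$ be the tangent complex of $f$. We use the classical signs, so that $\Td(L)=x/(1-\exp(-x))$ for $x=c_1(L)$.

\begin{thm}\label{GRR}
For all spaces $X$ and closed subsets $T$ there are isomorphisms
$$\ch:\Qb\otimes K^0_T(X)\to\Qb_a\otimes_\Lb\PCob^*_T(X),$$
compatible with products and pullbacks, such that $\ch[L]=\exp c_1(L)$ for line bundles. If $f:X'\to X$ is projective and quasi-smooth, $f(T')\subset T$ and $\alpha\in K^0_{T'}(X')$, then
$$\ch(f_*\alpha)=f_!\bigl(\Td(\Tb_f)\,\ch(\alpha)\bigr).$$
\end{thm}

Let $R$ be an $\Lb$-algebra, and let $\theta(x)=x+\cdots$ be a power series over $R$. Write $F^\theta=x+y+xyG^\theta$ for the formal group law with $F^\theta(\theta(x),\theta(y))=\theta(F(x,y))$. The power series $x/\theta(x)$ defines a multiplicative characteristic class $\Td_\theta$ of vector bundles. It extends to perfect complexes by Proposition \ref{Extend}.

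\begin{lem}\label{Twist}
The rule $[V\xrightarrow fX]\mapsto f_!\Td_\theta(\Tb_f)$ defines maps
$$\tau_\theta:\PCob^*_T(X)\to R\otimes_\Lb\PCob^*_T(X)$$
compatible with products and pullbacks. They carry $F$ to $F^\theta$, and satisfy
$$\tau_\theta f_!\alpha=f_!(\Td_\theta(\Tb_f)\,\tau_\theta\alpha),\qquad\tau_\theta e(L)=\theta(e(L)).$$
\end{lem}
\begin{proof}
On cycles, the compatibilities and the two formulas follow from the standard properties of the cotangent complex. By the first formula, it suffices to check the double point relation of a family $W$ on $W$ itself.

We first treat $p:\Pb(L\oplus\Oc)\to Y$; compare \cite[Lemma 3.3]{LP}. Let $x,\bar x,u,v$ be the values of $\theta\circ e$ on $L,L^\vee,\Oc(1),L(1)$. Then
$$v=x+u+xu\,G^\theta(x,u).$$
Here $u$ and $v$ are the values of $\tau_\theta$ on the sections $\Pb(L)$ and $\Pb(\Oc)$. Multiply by $\Td_\theta(\Tb_p)$ and push forward. We find $x\,w(L)=0$, where
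$$w(L)=p_!\Td_\theta(\Tb_p)+G^\theta(x,\bar x).$$
So $e(L)w(L)=0$ for every line bundle on every space.

Apply this to $L(1)$ on $\Pb^n_Y$, with $n$ so large that $e(L^\vee)^n=0$. By Lemma \ref{Rough}, the $n$th power of the hyperplane class is a multiple of $e(L(1))$, so it kills $w(L(1))$. Pushing forward to $Y$ gives $w(L)=0$.

Now let $W_\infty=A+B$, and put $a=\tau_\theta[A]$ and $b=\tau_\theta[B]$. On $A\cap B$ the bundles $\Oc(A)$ and $\Oc(B)$ are dual. Hence $\tau_\theta[\Pb_{A\cap B}(\Oc(A)\oplus\Oc)]=-ab\,G^\theta(a,b)$. Since $\Oc(W_0)\simeq\Oc(A+B)$, we also have $\tau_\theta[W_0]=F^\theta(a,b)$. This proves the relation.

Finally, apply $\tau_\theta$ to the formula for $e(\Oc(1,1))$ on $\Pb^n_\Zb\times\Pb^n_\Zb$, and compare coefficients using Theorem \ref{PBF}. This shows that $F$ is carried to $F^\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GRR}]
Apply Lemma \ref{Twist} to $\theta=1-\exp(-x)$ over $\Qb_a$, and to its inverse series $\theta'=-\log(1-x)$ over $\Qb\otimes\Zb_m$. The first twisted law is multiplicative and the second is additive. So $\tau_\theta$ and $\tau_{\theta'}$ induce maps in both directions between $\Qb\otimes\PCob_{m,T}(X)$ and $\Qb_a\otimes_\Lb\PCob^*_T(X)$. For a cycle $f:V\to X$,
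$$\tau_{\theta'}\tau_\theta[V]=f_!\bigl(\Td_{\theta'}(\Tb_f)\cdot\tau_{\theta'}\Td_\theta(\Tb_f)\bigr).$$
The class in brackets is multiplicative and natural in $\Tb_f$. On a line bundle with Euler class $y$ its value is
$$\frac{y}{\theta'(y)}\cdot\frac{\theta'(y)}{\theta(\theta'(y))}=1.$$
On a cover $[\Tb_f]$ is a combination of line bundles, so the class is $1$. Thus $\tau_{\theta'}\tau_\theta=\mathrm{id}$, and the other composite is treated in the same way. Put $\ch=\tau_\theta\circ\kappa^{-1}$. The stated properties follow from Theorem \ref{CF} and Lemma \ref{Twist}.
\end{proof}

\end{document}
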